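\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\mt}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Exact $p$-Adic Annihilation of the Hauptmoduln of Monstrous Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Marks and Tyler proved that $97$ of the Hauptmoduln $\mt$ of monstrous moonshine satisfy $\mt|U_p^n\to0$ $p$-adically for at least one prime $p$. For every pair $(\mt,p)$ in their theorem and every $n\ge1$, we determine the exact power of $p$ dividing $\mt|U_p^n$. This gives best possible congruences of Lehner--Atkin type for all of these functions. Seven of the patterns suggested by numerical data turn out to be false, and four of them fail for the first time at $\mt|U_5^{20}$.
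\end{abstract}

\maketitle

\section{Introduction and statements of results}

Write $J=j-744=q^{-1}+\sum c(k)q^k$. By theorems of Lehner \cite{Le1,Le2} and Atkin \cite{At}, the coefficient $c(p^nk)$ with $n\ge1$ is divisible by
\[
2^{3n+8},\qquad 3^{2n+3},\qquad 5^{n+1},\qquad 7^n,\qquad 11^n
\]
for $p=2,3,5,7,11$ respectively. Monstrous moonshine \cite{CN,Bo} places $J$ in a family of $171$ normalized Hauptmoduln $\mt_\G=q^{-1}+O(q)$, the McKay--Thompson series of the monster. They are labelled by the Conway--Norton symbols $\G$, with $\mt_1=J$.

Let $U=U_p$ be the operator $\sum a(k)q^k\mapsto\sum a(pk)q^k$. Let $v(f)$ be the least $p$-adic valuation of a coefficient of $f$, and put
\[
\nu_n(\G)=v\big(\mt_\G|U_p^n\big).
\]
The series $\mt_\G$ is called \emph{$p$-adically annihilated} if $\nu_n(\G)\to\infty$. The main theorem of Chen, Marks and Tyler \cite[Theorem 1.1]{CMT} says that this holds for the pairs $(\G,p)$ in \cite[Table 4.1]{CMT}. Unlike the congruences for $J$, the theorem is qualitative. For $p=2,3$, lower bounds $\nu_n\ge\fl{\alpha n}$ are proved for six series in \cite[Proposition 4.11]{CMT}. For $p\ge5$, the rate of growth is raised as a question in \cite[Remark 4.10]{CMT}.

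We determine $\nu_n$ completely. Below, $[d\mid m]$ is $1$ if $d$ divides $m$ and $0$ otherwise.

\begin{Theorem}\label{thm:main}
Let $(\G,p)$ be a pair in \cite[Table 4.1]{CMT}. Then either $\mt_\G|U_p=0$, or $(\G,p)$ is one of the $76$ pairs in Table~\ref{tbl:main}. In the latter case, $\nu_n(\G)$ is equal to the value given there for every $n\ge1$.
\end{Theorem}

\begin{table}[ht]\centering\small
$\begin{array}{c|l|l}
p&\G&\nu_n(\G)\\ \hline
2&1,\ 2,\ 2{+},\ 4{+}&3n+8\\
&8{+}&3n+4\\
&16{+}&\max\{3n,4\}\\
&32{+}&\max\{3n-4,n+1\}\\
&3{+},\ 6{+},\ 6{+}3,\ 12{+}&n+4\\
&24{+}&n+2\\
&3|3,\ 6|3,\ 12|3{+}&3\fl{n/2}+3\\
&5{+},\ 10{+},\ 10{+}5,\ 20{+}&\fl{3n/2}+2+[4\mid n]\\
&11{+},\ 22{+},\ 22{+}11,\ 44{+}&\fl{n/2}+1\\ \hline
3&1,\ 3,\ 3{+},\ 9{+}&2n+3\\
&27{+}&2n\\
&2{+},\ 6{+},\ 6{+}2,\ 18{+}&2n+1+[3\mid n]+[9\mid n-3]\\
&54{+}&2n-2+[3\mid n-1]+[9\mid n-4]\\
&8|4{+},\ 24|4{+}2&\fl{n/2}\\ \hline
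5&1,\ 5,\ 5{+},\ 25{+}&n+1\\
&2{+},\ 10{+},\ 10{+}2,\ 50{+},\ 3{+},\ 15{+}&n+[4\mid n]\\
&4|2{+},\ 20|2{+},\ 8|4{+},\ 40|4{+}&n+[6\mid n]\\
&6{+},\ 30{+},\ 7{+},\ 35{+}&n+[20\mid n]\\
&3|3,\ 15|3,\ 6|3,\ 30|3{+}10,\ 12|3{+},\ 21|3{+},\ 8|4,\ 16|2{+}&\fl{n/2}\\
&24|4{+}6&\fl{(n-1)/2}+[4\mid n]\\ \hline
7&1,\ 7,\ 7{+},\ 2{+},\ 14{+},\ 3|3,\ 21|3{+},\ 4|2{+},\ 28|2{+}&n\\
&8|4{+}&\fl{n/2}\\ \hline
11&1,\ 11{+}&n\\
&3|3,\ 4|2{+}&\fl{n/2}
\end{array}$
\medskip
\caption{The exact valuation of $\mt_\G|U_p^n$.}\label{tbl:main}
\end{table}

In particular, the rate $\lim\nu_n/n$ exists for each of the $76$ pairs and belongs to $\{\frac12,1,\frac32,2,3\}$. As an example, take
\[
\mt_{6+}=q^{-1}+\sum a(k)q^k=q^{-1}+79q+352q^2+\cdots.
\]
Every $a(5^nk)$ is divisible by $5^n$. For a given $n\ge1$, they are all divisible by $5^{n+1}$ if and only if $20\mid n$.

Appendix A of \cite{CMT} records the patterns that $\nu_n$ appears numerically to follow, or its first five terms when no pattern was visible. Theorem~\ref{thm:main} supplies the missing patterns for the annihilated series and decides the others.

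\begin{Corollary}
The patterns in \cite[Appendix A]{CMT} for the pairs of Theorem~\ref{thm:main} hold for all $n$, with exactly seven exceptions. For $p=5$, the pattern $\nu_n=n$ first fails at $n=6$ for $4|2{+}$, $20|2{+}$ and $8|4{+}$, and at $n=20$ for $6{+}$, $30{+}$, $7{+}$ and $35{+}$.
\end{Corollary}

In addition, the fourth of the five terms listed there for $40|4{+}$ and $p=5$ should be $4$. We make no claim about pairs outside \cite[Table 4.1]{CMT}.

The case of $J$ is classical, and Lehner's congruences were refined by Kolberg and Aas; see \cite{Kol,Aa}. Congruences for functions on genus zero groups $\G_0(N)$, mostly with $p\mid N$, are proved in \cite{AJ,JT,IJW}. Exact formulas for divisibility under $U_p$ are also studied, for weakly holomorphic modular forms, in the recent preprint \cite{Div}, which we do not use.

For $p\ge5$ we expand $\mt|U^n$ in partial fractions around the supersingular points. This idea goes back to Deligne and Dwork \cite{Dw1,Dw2} and Koike \cite{Koi}, and Duncan and Swisher \cite{DS} recently used it to compute $v(J|U_p)$. To follow all the iterates, we express the dominant matrix entries of $U$ in terms of one rational function $\Psi\in\F_p(t)$. The valuations are then governed by small matrices over finite fields. The period $20$, for example, comes from a Jordan block. For $p=2,3$ we use the modular equations of \cite{Le2,CMT}, packaged in a generating function as in \cite{Sm,BC}.

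Section~\ref{sec:pre} sets up the modular curves and computes $\Psi$. Section~\ref{sec:padic} estimates the matrix of $U$ and finds its leading entries. We prove Theorem~\ref{thm:main} in Section~\ref{sec:ann} and apply it to moonshine modules in Section~\ref{sec:moon}.

\section{Preliminaries}\label{sec:pre}

We use the notation of \cite[Section 2]{CMT} for $n|h$-type groups, and write $\eta_k=\eta(k\tau)$ and $\theta=q\,d/dq$. Let $W$ be the ring of Witt vectors of $\overline\F_p$, with Frobenius automorphism $\sigma$, and let $\pi=\sqrt p$.

\subsection{Coordinates}

In Sections~\ref{sec:pre} and~\ref{sec:padic}, $(\G,p)$ is a pair from Table~\ref{tbl:main} such that $p\ge5$, the level is prime to $p$, and $\G\ne12|3{+}$. Write $\G=Nh|h{+}e,\dots$ and $G=N{+}e,\dots$, so that $\G$ is conjugate to $G$ by $\tau\mapsto h\tau$.

Table~\ref{tbl:groups} gives a Hauptmodul $t_G$ for each group $G$ that occurs; see \cite{CN}. It also gives the values of $t_G$ at the elliptic points, followed by the order of the point and the discriminant of its field of complex multiplication. In the last six rows these values are the two branch values of the map $x\mapsto t_G$, together with the images of the elliptic values of $x$. The groups $2$, $8{+}$ and $6{+}6$ have one cusp besides $\infty$, at $t_G=0$, and the other groups have none.

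\begin{table}[ht]\centering\small
$\begin{array}{c|l|l|l}
G&t_G&x&\text{elliptic values}\\ \hline
1&j&&0\ (3,-3);\quad1728\ (2,-4)\\
2&(\eta_1/\eta_2)^{24}&&-64\ (2,-4)\\
2{+}&x+128+4096/x&(\eta_1/\eta_2)^{24}&0\ (4,-4);\quad256\ (2,-8)\\
3{+}&x+54+729/x&(\eta_1/\eta_3)^{12}&0\ (6,-3);\quad108\ (2,-3)\\
7{+}&x+13+49/x&(\eta_1/\eta_7)^4&0\ (3,-3);\quad-1,\,27\ (2,-7)\\
8{+}&x+12+32/x&\eta_1^4\eta_4^2/(\eta_2^2\eta_8^4)&12\pm8\sqrt2\ (2,-8)\\
6{+}6&x+17+72/x&\eta_1^5\eta_3/(\eta_2\eta_6^5)&17\pm12\sqrt2\ (2,-24)\\
6{+}&x-2+1/x&t_{6+6}&0\ (2,-8);\quad-4\ (2,-3);\quad32\ (2,-24)
\end{array}$
\medskip
\caption{Hauptmoduln and elliptic points.}\label{tbl:groups}
\end{table}

Put
\[
t=t_G(h\tau),\qquad y=t^{1/h}\in q^{-1}\big(1+q^h\Z[\![q^h]\!]\big).
\]
Then $\mt=\mt_\G$ equals $y$ if $h>1$, and differs from $y=t$ by an integer if $h=1$ \cite[Section 6]{CN}.

Choose a multiple $L\ge5$ of $Nh^2$ that is prime to $p$. Let $X=X_1(L)$ over $\Z_p$, in the model for which the cusp $\infty$ is rational. The map $t\colon X\to\mathbb P^1$ is a degeneracy map to $X_0(N)$, followed by the quotient by a group of Atkin--Lehner involutions. This quotient is smooth of genus zero over $\Z_p$, and $t_G$ is a coordinate on it by the $q$-expansion principle.

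Since $p\ge5$, all stabilizers and cusp widths involved are prime to $p$. The local actions can therefore be linearized. It follows that the elliptic and cuspidal values of $t$ remain distinct modulo $p$, and that no further ramification appears modulo $p$.

For $a\in W$, let $e_a$ be the order of the elliptic point $t=a$, with $e_a=\infty$ at a cusp and $e_a=1$ elsewhere. Let $S\subset W$ be a $\sigma$-stable set of representatives for the supersingular values of $t$, where an elliptic value is chosen whenever there is one in the residue class. The residue disc of a point of $X(\overline\F_p)$ above $a\in S$ has a parameter $s$ over $W$ with
\begin{equation}\label{eq:s}
t-a=s^{e_a}.
\end{equation}
If $a=0\in S$, then $h\mid e_0$, and we choose $s$ so that $y=s^{e_0/h}$. The Hasse invariant $A$ has simple zeros, so $v(A)=v(s)$ on this disc whenever $v(s)<1$.

\subsection{The function $\Psi$}

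\begin{Lemma}\label{lem:psi}
We have $(\theta t)^{p-1}\equiv\Psi(t)\pmod p$, where
\[
\Psi(t)=\prod_a(t-a)^{n_a},\qquad
n_a=(p-1)\Big(1-\frac1{e_a}\Big)-\begin{cases}2/e_a&\text{if }a\in S,\\0&\text{otherwise.}\end{cases}
\]
The functions $\Psi$, and the sets $S$ that we use, are given in Table~\ref{tbl:psi}.
\end{Lemma}

\begin{table}[ht]\centering\small
$\begin{array}{c|c|l|l}
p&G&\Psi&S\\ \hline
5&1&t^2(t-3)^2&0\\
&2{+}&t^3(t-1)&256\\
&3{+}&t^3(t-3)&0,\ 108\\
&6{+}&t(t-1)(t-2)^2&0,\ -4\\
&7{+}&t^2(t+1)(t-2)&0,\ -1,\ 27\\
&2&t^4(t-1)^2/(t+1)^2&-1\\
&8{+}&t^4(t^2+t+1)/(t-1)^2&1,\ 12\pm8\sqrt2\\
&6{+}6&t^4(t^2+t+1)^2/(t^2-1)^2&\pm1\\ \hline
7&1&t^4(t+1)^2&1728\\
&2{+}&t^4(t-4)^2&0,\ 256\\ \hline
11&1&t^6(t-1)^4&0,\ 1728\\
&2{+}&t^7(t-3)^5/(t+1)^2&0,\ -1
\end{array}$
\medskip
\caption{The function $\Psi$ and the supersingular values.}\label{tbl:psi}
\end{table}

\begin{proof}
Modulo $p$, the function $(\theta t)^{p-1}/A^2$ on $X$ has the same $q$-expansion as $(\theta t)^{p-1}$. The form $\theta t$ vanishes to order $e_a-1$ at a noncuspidal point above $a$, and to the same order as $t-a$ at a cusp above $a$. At the cusps above $\infty$ it has the same order as $t$. Comparing divisors and leading coefficients gives the formula, and shows that $\sum n_a=p-1$.

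An elliptic value is supersingular exactly when $p$ is inert in its field. The equation $\sum n_a=p-1$ then gives the number of other supersingular values. There is one for $(p,G)=(5,2)$, $(5,8{+})$ and $(11,2{+})$. It is determined by the condition $\Psi(t)=q^{-h(p-1)}(1+O(q^{2h}))$, which is linear in the unknown value. There are two for $(5,6{+}6)$, namely the preimages $\pm1$ of the supersingular values $0,-4$ of $t_{6+}$. In the remaining cases there are none.
\end{proof}

\section{$p$-adic modular functions}\label{sec:padic}

We use the following facts on the canonical subgroup \cite[Chapter 3]{Ka}, \cite[Theorem 3.3]{Bu}. It exists on the locus $v(A)<p/(p+1)$ of $X$, and it is respected by isogenies of degree prime to $p$. Dividing by it defines a map $\varphi$ from this locus to $X$. With the usual normalization of the level structure, $\varphi$ lifts Frobenius on the ordinary locus and acts on $q$-expansions by $q\mapsto q^p$. For rational $0\le r<1/(p+1)$, it is finite flat of degree $p$ from $\{v(A)\le r\}$ to $\{v(A)\le pr\}$, it multiplies $v(A)$ by $p$, and $U=p^{-1}\operatorname{Tr}_\varphi$.

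\subsection{Partial fractions}

For $0\le c<h$, put
\[
\cB_c=\big\{y^c(t-a)^{-k}: a\in S,\ k\ge1\big\}\subset qW[\![q]\!].
\]
The \emph{order} $m(b)$ of $b=y^c(t-a)^{-k}$ is the order of its pole in the parameter \eqref{eq:s}. Thus $m(b)=e_ak$ for $a\ne0$, and $m(b)=e_0(k-c/h)$ for $a=0$. The elements of $\cB_c$ are linearly independent modulo $p$, so
\begin{equation}\label{eq:gauss}
v\Big(\sum u_bb\Big)=\min_b v(u_b)\qquad\text{whenever }u_b\to0.
\end{equation}
Define $c'$ by $pc'\equiv c\pmod h$ and $0\le c'<h$.

\begin{Lemma}\label{lem:bound}
Let $f\in\cB_c$ have order $j$, or let $f=\mt$, $j=0$ and $c\equiv1\pmod h$. Then $f|U=\sum_{b\in\cB_{c'}}u_bb$ with $u_b\in W$. If $b$ has order $i$, then
\[
v(u_b)\ge i-1-\Big\lfloor\frac{i+j}{p+1}\Big\rfloor.
\]
\end{Lemma}

\begin{proof}
Fix a rational number $0<r<1/(p+1)$. By \cite[Lemma 2.2]{CMT}, the function $F=(f|U)/y^{c'}$ is invariant under the group $pNh|h{+}e,\dots$ obtained by adding $\G_0(p)$-structure to $\G$. We evaluate $F$ at the canonical subgroup. As this subgroup is respected by isogenies of degree prime to $p$, we obtain a meromorphic function of $t$ on the affinoid
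\[
\{t\in\mathbb P^1: v(t-a)\le e_apr\text{ for all }a\in S\}.
\]
Here $y^{c'}F=f|U$ has no pole at a finite value of $t$. Since $c'<h$, neither does $F$. The expansion $f|U=O(q)$ shows that $F$ vanishes at $\infty$. The Mittag-Leffler expansion of $F$ now gives the required series, and $u_b\in W$ by \eqref{eq:gauss}.

On the circles $v(s)=r$, the values of $f$ have valuation at least $-jr$. Hence on the circles $v(s)=pr$, the values of $f|U$ have valuation at least $-jr-1$. Cauchy's estimate gives $v(u_b)\ge(pi-j)r-1$. Let $r\to1/(p+1)$, and round up using $(pi-j)/(p+1)=i-(i+j)/(p+1)$.
\end{proof}

\subsection{Residue formulas}

Fix $a\in S$ and a residue disc above it, with parameter $s$. Then $s'=s^\sigma$ is a parameter of the same kind on the Frobenius conjugate disc, which lies above $a^\sigma$. Put $\Psi_a=\Psi/(t-a)^{n_a}$, regarded as a power series in $s$ modulo $p$.

\begin{Lemma}\label{lem:frob}
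We have $\varphi^*s'=s^p+pH$, where $H=\sum_{k\in\Z}H_ks^k$ has coefficients in $W$ and
\[
v(H_{-k})\ge\frac{pk}{p+1}-1\quad(k\ge1),\qquad s^{p-1}+\frac{dH}{ds}\equiv s^{-2}\Psi_a\pmod p.
\]
\end{Lemma}

\begin{proof}
The function $\varphi^*s'$ is analytic and bounded by $1$ on the annulus $0<v(s)<p/(p+1)$. It reduces to $s^p$ because $\varphi$ lifts Frobenius. Cauchy's estimate gives the bound on $H_{-k}$, as in \cite[Section 7]{Dw1}.

On $q$-expansions, $p^{-1}\theta(\varphi^*t)=(\theta t)(q^p)\equiv(\theta t)^p$. Therefore $p^{-1}d(\varphi^*t)\equiv\Psi(t)\,dt$. Substituting $t=a+s^{e_a}$ and $\varphi^*t=a^\sigma+(s^p+pH)^{e_a}$ gives
\[
s^{p-1}+dH/ds\equiv s^{-(p-1)(e_a-1)}\Psi=s^{-2}\Psi_a.\qedhere
\]
\end{proof}

A derivative has no residue, so we may write
\[
\Psi_a=\gamma\big(1+\beta_2s^2+\beta_3s^3+\beta_4s^4+\cdots\big),\qquad\gamma\ne0.
\]
Lemma~\ref{lem:frob} then gives
\begin{equation}\label{eq:H}
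H\equiv H_0+\gamma\Big(-s^{-1}+\beta_2s+\tfrac12\beta_3s^2+\tfrac13\beta_4s^3\Big)+O(s^4)\pmod p.
\end{equation}

\begin{Proposition}\label{prop:res}
Let $f$, $j$ and $u_b$ be as in Lemma~\ref{lem:bound}, and let $b\in\cB_{c'}$ have order $i$ and pole at $a^\sigma$. Let $\sum f_ks^k$ be the expansion at $a$ of $y^{-pc'}f$ if $a\ne0$, and of $f$ if $a=0$. The following congruences hold modulo $p$.
\begin{enumerate}
\item[(a)] If $i=1$ and $j\le2$, then $u_b\equiv\gamma(f_1+\beta_2f_{-1}+\beta_3f_{-2})$.
\item[(b)] If $i=2$, $j\le2$ and $f|U\equiv0\pmod p$, then
\[
u_b/p\equiv\gamma^2\Big(-f_2-\tfrac12\beta_3f_{-1}+\big(\beta_2^2-\tfrac23\beta_4\big)f_{-2}\Big).
\]
\item[(c)] If $p=5$ and $(i,j)$ is $(2,4)$, $(3,3)$ or $(4,2)$, then $u_b/5^{i-2}\equiv j(-\gamma)^{i-1}f_{-j}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Traces preserve residues on annuli. So the coefficient of $(s')^{-i}$ in $f|U$ is
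\[
R_i=\frac1{ip}\Res\Big(f\,d\big((s^p+pH)^i\big)\Big),\qquad f\in s^{-j}W[\![s]\!].
\]
We first prove the three formulas with $R_i$ in place of $u_b$, and with $f_k$ the coefficients of $f$ itself.

For (a), we have $R_1\equiv\Res(fs^{-2}\Psi_a\,ds)$ by Lemma~\ref{lem:frob}.

For (b), we have $R_2=\Res\big(f\,d(s^pH)\big)+p\Res(fH\,dH)$. The first term involves only the $H_{-k}$ with $k\ge p-2\ge3$, and these are divisible by $p^2$. The hypothesis gives $\Res(f\,dH)=R_1\equiv0$, so $H_0$ does not contribute to the second term modulo $p^2$. The formula follows, since \eqref{eq:H} gives
\[
(H-H_0)\frac{dH}{ds}\equiv\gamma^2\Big(-s^{-3}-\tfrac12\beta_3+\big(\beta_2^2-\tfrac23\beta_4\big)s\Big)+O(s^2).
\]

For (c), we need the coefficients of $s^k$ with $k\le j=6-i$ in $(s^5+5H)^i$ modulo $5^i$. Lemma~\ref{lem:frob} implies $v(H_{-k})\ge(k-1)/2$ for all $k\in\Z$. Hence, for $1\le l\le i-2$, the term $5^ls^{5(i-l)}H^l$ contributes with valuation at least $3i-2l-3>i$. The terms with $l=0$ and $l=i$ contribute nothing. The term with $l=i-1$ contributes $i5^{i-1}(-\gamma)^{i-1}s^j$, as required.

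It remains to pass from $R_i$ to $u_b$. Basis elements with a pole at another value do not contribute to $R_i$. Those of order greater than $i$ contribute multiples of their coefficients, which vanish to the stated precision by Lemma~\ref{lem:bound}. If $a=0$, then $b=(s')^{-i}$ and we are done. Otherwise let $\alpha$ be the value of $y$ at $s=0$. The leading coefficient of $b$ is congruent to $\alpha^{pc'}$, so we must multiply $f$ by $\alpha^{-pc'}$. We may multiply by $y^{-pc'}$ instead, because $y^p\equiv\alpha^p+O(s^p)$ and the formulas involve only $f_{-j},\dots,f_{-j+4}$.
\end{proof}

In practice $f=y^cr(t)$ for a rational function $r$, and then $y^{-pc'}f=t^{(c-pc')/h}r(t)$. Thus the proposition only requires expanding explicit rational functions over a finite field.

\section{Exact $p$-adic annihilation}\label{sec:ann}

We now prove Theorem~\ref{thm:main}. The pairs of \cite[Table 4.1]{CMT} that are absent from Table~\ref{tbl:main} satisfy $\mt_\G|U=0$ by \cite[Lemma 2.4(c) and Remark 2.5]{CMT}. They are those with $p\mid h$, the groups $4$, $8$, $16$, $12$, $12{+}3$, $28{+}7$ for $p=2$, and the groups $9$, $18$, $18{+}2$, $36{+}4$ for $p=3$.

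\subsection{Reduction by compression formulas}

Let $\G$ be a moonshine group of type $p^rm|h$ with $p\nmid mh$, and let $\G^p$ be its image under the $p$-th power map. We use the following identities from \cite[Section 8]{CN} and \cite[equation (4.1) and Proposition 4.5]{CMT}. They hold whenever the groups involved occur in moonshine.
\begin{align}
\mt_{\G^p}&=\mt_\G|(1+pU)&&\text{if }w_p\in\G,\label{c1}\\
\mt_{\G^p}&=\mt_\G|(1-p^2U^2)&&\text{if $r=1$ and $p\nmid e$ for all }w_e\in\G,\label{c2}\\
\mt_{\G^p}|U&=-\mt_\G|U&&\text{if $r=2$ and }w_{p^2}\in\G,\label{c3}\\
p\,\mt_\G|U&=\mt_{\G^*}-\mt_{\G^p}&&\text{if $r>1$ and }w_{p^r}\in\G.\label{c4}
\end{align}
Here $\G^*=\langle\G^p,w_{p^{r-1}}\rangle$.

\begin{Lemma}\label{lem:red}
It suffices to verify Table~\ref{tbl:main} for the pairs considered in Section~\ref{sec:pre}, for the groups $2$, $6{+}3$, $10{+}5$, $22{+}11$, $6|3$ with $p=2$, and for the groups $3$, $6{+}2$, $24|4{+}2$ with $p=3$.
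\end{Lemma}

\begin{proof}
The operator $U$ does not decrease $v$. So each of \eqref{c1}--\eqref{c3} implies $\nu_n(\G)=\nu_n(\G^p)$ for all $n\ge1$; for $\G=p{+}$ this is noted in \cite{DS}. These equalities connect every pair in the table to one of the listed pairs, with eight exceptions.

Six of the exceptions are the following, with $p=2$ in the first four columns and $p=3$ in the last two.
\[
\begin{array}{c|cccc|cc}
\G&8{+}&16{+}&32{+}&24{+}&27{+}&54{+}\\ \hline
\G^*&4{+}&8{+}&16{+}&12{+}&9{+}&18{+}\\
\G^p&4&8&16&12{+}3&9&18{+}2\\
d&2^8&2^5&2^3&2^4&3^3&3^2
\end{array}
\]
Up to additive constants, $\mt_{\G^p}$ is an eta quotient $x\in q^{-1}+\Z[\![q]\!]$ and $\mt_{\G^*}$ is $x+d/x$ \cite{CN}. Thus \eqref{c4} gives $\nu_1(\G)=v(d)-1$. Since $\mt_{\G^p}|U=0$, it also gives $\nu_n(\G)=\nu_{n-1}(\G^*)-1$ for $n\ge2$. This agrees with the table.

The other two exceptions have $p=5$, and both reduce to $6|3$. The first is $12|3{+}$, for which $\mt_{12|3+}(q)=-\mt_{6|3}(-q)$.

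The second is $f=\mt_{30|3+10}=(\eta_6\eta_{15}/\eta_3\eta_{30})^2$. It satisfies $f|W_5=f|W_2=\pm1/f$, so its trace from $\G_0(90)$ to $\G_0(18)$ is $F=f+5f|W_2|U$. By the Conway--Norton rule, the eigenvalue maps of $6|3$ and $30|3{+}10$ agree on $\G_0(30|3)$. Hence $F$ transforms under $\G_0(6|3)$ in the same way as $\mt_{6|3}$ \cite[Lemma 2.11 and Remark 2.12]{CMT}. This group has two cusps, which $W_2$ exchanges. We have $F=q^{-1}+O(q)$, and $F|W_2=f|W_2+5f|U$ is bounded at $\infty$. Therefore $F=\mt_{6|3}$, and
\[
\mt_{6|3}|U^n=f|U^n+5f|U^{n+1}|W_2.
\]
The involution $W_2$ preserves $v$, because it preserves the component of $X_0(90)_{\F_5}$ through $\infty$. The second term thus has larger valuation than the first, and $\nu_n(30|3{+}10)=\nu_n(6|3)$.
\end{proof}

\subsection{Annihilation at rate one}\label{ssec:one}

We return to the pairs of Section~\ref{sec:pre}. Let $\cB$ be the union of the sets $\cB_c$ with $c\equiv1$ or $p\pmod h$. Its closed span is stable under $U$, since $p^2\equiv1\pmod h$. Consider the lattice
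\[
\Lambda=\prod_{b\in\cB}W[\pi]\cdot\pi^{m(b)}b.
\]
In the basis $\pi^{m(b)}b$, a matrix entry of $U$ from order $j$ to order $i$ has valuation at least $(i+j)/2-1-\fl{(i+j)/(p+1)}$, by Lemma~\ref{lem:bound}. Explicitly, we have these lower bounds:
\begin{equation}\label{eq:N}
\begin{array}{c|ccccc}
i+j&2&3&4&6\text{ with }p=5&\text{all other cases}\\ \hline
\text{valuation}&0&1/2&1&1&3/2
\end{array}
\end{equation}
The same lemma shows that the coefficients of $\mt|U=\sum u_bb$ satisfy
\begin{equation}\label{eq:init}
v(u_b)\ge1\ \text{ if }m(b)=2,\qquad v(u_b)\ge\frac{m(b)+1}2\ \text{ if }m(b)\ge3.
\end{equation}
We often use that the coefficients of $\mt|U^n$ with respect to $\cB$ lie in $W$, so that their valuations are integers.

\begin{Proposition}\label{prop:one}
Table~\ref{tbl:main} is correct for the pairs for which $\cB$ has no element of order one. These are the pairs in Table~\ref{tbl:one} and $(\G,p)=(1,5)$.
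\end{Proposition}

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|c|l|c|c}
p&\G&\text{elements of order two}&M&x_1\\ \hline
5&2{+}&1/(t-256)&2&4\\
&3{+}&1/(t-108)&2&1\\
&4|2{+}&y/(t-256)&4&2\\
&8|4{+}&y/(t-256)&1&1\\
&6{+}&1/t,\ \ 1/(t+4)&\sm{4&1\\1&0}&\sm{4\\4}\\
&7{+}&1/(t+1),\ \ 1/(t-27)&\sm{4&1\\1&0}&\sm{1\\1}\\ \hline
7&1&1/(t-1728)&5&6\\
&3|3&y/(t-1728)&2&5\\
&2{+}&1/(t-256)&5&5\\
&4|2{+}&y/t,\ \ y/(t-256)&\sm{6&1\\4&6}&\sm{3\\5}\\ \hline
11&1&1/(t-1728)&4&10
\end{array}$
\medskip
\caption{The action of $U/p$ in order two, modulo $p$.}\label{tbl:one}
\end{table}

\begin{proof}
By \eqref{eq:N} and \eqref{eq:init}, the operator $U/p$ preserves $\Lambda$, and $\mt|U\in\Lambda$. Let $\xi_n$ be the class of $p^{1-n}\mt|U^n$ in $\Lambda/\pi\Lambda$, and let $x_n$ be its component of order two. The class $\xi_1$ has no other components. By \eqref{eq:gauss} we have $\nu_n\ge n$, with equality if and only if $x_n\ne0$.

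Let $M$ be the block of $U/p$ from order two to order two, modulo $p$. Proposition~\ref{prop:res}(b) gives the values of $M$ and $x_1$ in Table~\ref{tbl:one}. We show the calculation for $6{+}$. At $a=0$ and $a=-4$ we have
\[
\Psi_0=1+3s^2+O(s^6),\qquad\Psi_{-4}=1-s^2-s^4+O(s^6).
\]
So $\gamma=1$ at both points, and the diagonal entries $\beta_2^2-\frac23\beta_4$ are $4$ and $0$. For $a'\ne a$, the function $1/(t-a')$ has $f_2=-(a-a')^{-2}=-1$ at $a$, so both off-diagonal entries are $1$. For $f=\mt$ we have $f_2=1$, so both entries of $x_1$ are $-1$.

If $p=7$ or $11$, then \eqref{eq:N} gives $x_{n+1}=Mx_n$. As $M$ is invertible and $x_1\ne0$, we get $\nu_n=n$.

Now let $p=5$ and $\G\ne1$. The component of $\xi_n$ of order three stays zero, but there is a component $z_n$ of order four. Orders two and four occur only at points with $e_a=2$. By Proposition~\ref{prop:res}(c),
\[
x_{n+1}=Mx_n+\operatorname{diag}(-4\gamma)\,z_n,\qquad z_{n+1}=\operatorname{diag}(-2\gamma^3)\,x_n.
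\]
When $h>1$, the factor $t^{(c-pc')/h}$ has no effect on these two diagonal matrices, since $256\equiv1$. We have $\gamma\in\F_5^\times$, so $8\gamma^4=3$ and
\[
x_{n+1}=Mx_n+3x_{n-1},\qquad x_0=0.
\]
Two consecutive terms cannot both vanish. Hence $x_n=0$ implies $z_n\ne0$, so that a coefficient of order four in $\mt|U^n$ has valuation exactly $n+1$. Thus $\nu_n=n+1$ when $x_n=0$, and $\nu_n=n$ otherwise.

Write $x_n=P_n(M)x_1$, where $P_0=0$, $P_1=1$ and $P_{n+1}(X)=XP_n(X)+3P_{n-1}(X)$. Starting from $n=0$, we have in $\F_5$
\[
P_n(2)=0,1,2,2,0,1,\dots,\qquad P_n(1)=0,1,1,4,2,4,0,2,\dots,
\]
and $P_n(-1)=\pm P_n(1)$. So for $M=2$ the zeros occur when $4\mid n$, and for $M=\pm1$ they occur when $6\mid n$.

For $6{+}$ and $7{+}$ we have $M=2+E$ with $E^2=0$ and $Ex_1\ne0$. Thus $x_n=0$ if and only if $P_n(2+E)=0$, which forces $4\mid n$. The recurrence gives $P_4(2+E)=3E$ and $P_5(2+E)=1+3E$. The fourth power of its companion matrix is therefore the identity modulo $E$, and so $P_{4k}(2+E)=3kE$. Hence $x_n=0$ exactly when $20\mid n$.

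Finally, for $(\G,p)=(1,5)$ all orders are multiples of three, and $J|U\in\pi\Lambda$. The coefficient of $1/j$ in $J|U$ is $c(5)=333202640600$, which has valuation $2$. The only nonzero entry of $U/5$ modulo $\pi$ is the one from order three to itself, and it equals $3\gamma^2$. Hence $\nu_n=n+1$.
\end{proof}

\subsection{Annihilation at rate one half}

\begin{Proposition}\label{prop:half}
For the pairs in Table~\ref{tbl:half} we have $\nu_n=\fl{n/2}$.
\end{Proposition}

\begin{table}[ht]\centering\small
$\begin{array}{c|c|c|c|l|c|c}
p&\G&b_0&\epsilon&b&(C_b,B_b)&\delta\\ \hline
5&3|3&1/y&4&1/y^2&(2,4)&3\\ \hline
5&21|3{+}&1/y&3&1/y^2&(4,4)&3\\
&&&&y/(t+1)&(2,3)&\\
&&&&y/(t-27)&(1,1)&\\ \hline
5&6|3&y^2/(t+1)&3&y/(t+1)^2&(3,1)&3\\ \hline
5&8|4&y/(t+1)&1&y/(t+1)^2&(3,4)&2\\ \hline
5&16|2{+}&y/(t-1)&4&y/(t-1)^2&(0,0)&2\\
&&&&y/(t-a),\ a=12\pm8\sqrt2&(3/a,2a)&\\ \hline
7&8|4{+}&1/y&2&y/(t-256)&(4,3)&5\\ \hline
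11&3|3&1/y&1&1/y^2&(2,7)&10\\
&&&&y/(t-1728)&(4,10)&\\ \hline
11&4|2{+}&y/(t+1)&6&y/(t+1)^2&(4,3)&6\\
&&&&1/y&(10,6)&
\end{array}$
\medskip
\caption{The action of $U$ between orders one and two, modulo $p$.}\label{tbl:half}
\end{table}

\begin{proof}
We first check that all entries of $U$ from order one to order one are divisible by $p$. There are such entries only for $6|3$, $8|4$, $16|2{+}$ and $4|2{+}$. By Proposition~\ref{prop:res}(a), we need the coefficient of $s^2$ in $(t/a)^\kappa$ to be $-\beta_2$, where $\kappa=(c-pc')/h$.
\begin{itemize}
\item For $6|3$ and $8|4$ we have $a=-1$, $\beta_2=4$ and $\kappa\in\{-1,-3\}$. The coefficient is $1$ in $\F_5$.
\item For $16|2{+}$ we have $a=1$, $\beta_2=2$ and $\kappa=-2$. The coefficient is $3$ in $\F_5$.
\item For $4|2{+}$ we have $a=-1$, $\beta_2=7$ and $\kappa=-5$. The coefficient is $4$ in $\F_{11}$.
\end{itemize}
By \eqref{eq:N}, the operator $U/\pi$ therefore preserves $\Lambda$. Modulo $\pi$, its only nonzero entries go from order one to order two, or from order two to order one.

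The set $\cB_c$ with $c\equiv p\pmod h$ has a single element $b_0$ of order one, and $\mt|U\equiv\epsilon b_0\pmod p$. For $b\in\cB_1$ of order two, let $pC_b$ be the coefficient of $b$ in $b_0|U$, and let $B_b$ be the coefficient of $b_0$ in $b|U$. Put $\delta=\sum_bB_bC_b$. Parts (a) and (b) of Proposition~\ref{prop:res} give Table~\ref{tbl:half}.

We show the calculation for $4|2{+}$ and $p=11$. At $a=-1$,
\[
\Psi_{-1}=1+7s^2+4s^3+\cdots,\qquad t^{-5}=-(1+5s+4s^2+2s^3+\cdots).
\]
Hence $\epsilon=-5$. For $b=y/(t+1)^2$ we get $C_b=2+4/2=4$ and $B_b=-(2+7\cdot5+4)=3$. For $b=1/y=y/t$, the number $B_b$ is the coefficient of $s$ in $t^{-6}$, which is $6$. At $a=0$ we have $\gamma=-1$ and $b_0=s^2+\cdots$, so $C_b=-1$.

In every row $\epsilon$ and $\delta$ are nonzero. By \eqref{eq:init} we have $\pi\mt|U\equiv\epsilon\pi b_0\pmod{\pi\Lambda}$, and $(U/\pi)^2$ multiplies this class by $\delta$. Thus $\pi^{2-n}\mt|U^n$ lies in $\Lambda$, which gives $\nu_n\ge(n-1)/2$ and hence $\nu_n\ge\fl{n/2}$. Its class modulo $\pi\Lambda$ is nonzero, of order one for odd $n$ and of order two for even $n$. In either case some coefficient of $\mt|U^n$ has valuation exactly $\fl{n/2}$.
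\end{proof}

One pair with $p\ge5$ remains. For it, $U$ acts on the elements of order one by a nonzero nilpotent matrix modulo $p$, and we need a different lattice.

\begin{Proposition}\label{prop:24}
For $\G=24|4{+}6$ and $p=5$ we have $\nu_n=\fl{(n-1)/2}+[4\mid n]$.
\end{Proposition}

\begin{proof}
Here $\mt=y=q^{-1}\prod_{3\nmid k}(1+q^{4k})^3$ and $t=y^4$. Put
\[
b_1=\frac{(t+2)y}{t^2-1},\qquad b_2=\frac y{t^2-1},\qquad b_3=\frac{ty}{(t^2-1)^2},\qquad b_4=\frac y{(t^2-1)^2}.
\]
Over $\Z_5$, the first two have the same span as the elements of order one, and all four have the same span as the elements of order at most two. Expanding the product gives the following coefficients modulo $25$.
\[
\begin{array}{c|ccccccc}
&q^3&q^7&q^{11}&q^{15}&q^{35}&q^{55}&q^{75}\\ \hline
b_1&1&18&20&5&0&10&0\\
b_2&0&1&4&11&23&5&0\\
b_3&0&0&1&17&1&5&5\\
b_4&0&0&0&1&4&19&21
\end{array}
\]
By Lemma~\ref{lem:bound}, each $b_k|U$ lies in the span of $b_1,\dots,b_4$ modulo $25$. Comparing four coefficients, we find modulo $25$ that
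\begin{align*}
b_1|U&\equiv5b_1+10b_2+20b_3,&b_3|U&\equiv17b_1+20b_2+10b_3+5b_4,\\
b_2|U&\equiv11b_1+10b_3,&b_4|U&\equiv b_1+11b_2+5b_3+10b_4.
\end{align*}
In the same way, $\mt|U=15q^3+118q^7+\cdots\equiv3b_2\pmod5$.

Let $\Lambda'$ be the lattice over $W[5^{1/4}]$ with basis
\[
g_1=b_1,\qquad g_2=\pi b_2,\qquad g_3=\pi b_3,\qquad g_4=5b_4,\qquad5^{1/4}\pi^{m(b)-1}b\quad(m(b)\ge3).
\]
This basis is obtained from a basis of $\pi^{-1}\Lambda$ by scaling by $1$, $\pi$, $1$, $\pi$ and $5^{1/4}$ respectively. So by \eqref{eq:N}, every entry of $U$ involving an element of order at least three has valuation at least $3/4$. It follows that $U/\pi$ preserves $\Lambda'$, and that modulo the maximal ideal it acts by
\[
g_1\mapsto2g_2+4g_3,\qquad g_2\mapsto g_1,\qquad g_3\mapsto2g_1+g_4,\qquad g_4\mapsto g_2.
\]
By \eqref{eq:init}, the class of $\pi\mt|U$ is $3g_2$. The orbit of $g_2$ is
\[
g_2\mapsto g_1\mapsto2g_2+4g_3\mapsto4g_4\mapsto4g_2.
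\]
So for $n\equiv1,2,3,0\pmod4$, the class of $\pi^{2-n}\mt|U^n\in\Lambda'$ is a nonzero multiple of $g_2$, $g_1$, $2g_2+4g_3$, $g_4$ respectively.

We conclude that $\nu_n\ge n/2-1$, with equality exactly when $n\equiv2\pmod4$. For odd $n$ the coefficient of $b_2$ has valuation $(n-1)/2$, and for $4\mid n$ the coefficient of $b_4$ has valuation $n/2$. In both cases this is the least integer greater than $n/2-1$, so it equals $\nu_n$.
\end{proof}

\subsection{The primes $2$ and $3$}

For the eight remaining pairs of Lemma~\ref{lem:red}, let $Z$, $e$ and $P$ be as in Table~\ref{tbl:small}. Then
\[
\mt_\G|U=-p^{e-1}Z,\qquad\prod_{\lambda=0}^{p-1}\Big(1-wZ\Big(\frac{\tau+\lambda}p\Big)\Big)=1-P(Z(\tau),w).
\]
For the groups $2$ and $3$ these identities are classical \cite{Le2}. For the other six they are established in the proof of \cite[Proposition 4.11]{CMT}.

\begin{table}[ht]\centering\small
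$\begin{array}{c|c|l|c|l}
p&\G&Z&e&P(Z,w)\\ \hline
2&2&(\eta_2/\eta_1)^{24}&12&48Zw+2^{12}Z^2w+Zw^2\\
&6{+}3&(\eta_2\eta_6/\eta_1\eta_3)^6&6&12Zw+2^6Z^2w+Zw^2\\
&10{+}5&(\eta_2\eta_{10}/\eta_1\eta_5)^4&4&8Zw+2^4Z^2w+Zw^2\\
&6|3&(\eta_6/\eta_3)^8&4&2^4Z^2w+Zw^2\\
&22{+}11&(\eta_2\eta_{22}/\eta_1\eta_{11})^2&2&4Zw+2^2Z^2w+Zw^2\\ \hline
3&3&(\eta_3/\eta_1)^{12}&6&(270Z+4\cdot3^8Z^2+3^{12}Z^3)w+(36Z+3^6Z^2)w^2+Zw^3\\
&6{+}2&(\eta_3\eta_6/\eta_1\eta_2)^4&4&(54Z+4\cdot3^5Z^2+3^8Z^3)w+(12Z+3^4Z^2)w^2+Zw^3\\
&24|4{+}2&\eta_{12}\eta_{24}/\eta_4\eta_8&1&9Z^3w+3Z^2w^2+Zw^3
\end{array}$
\medskip
\caption{Modular equations.}\label{tbl:small}
\end{table}

\begin{Proposition}\label{prop:small}
Table~\ref{tbl:main} is correct for the pairs in Table~\ref{tbl:small}.
\end{Proposition}

\begin{proof}
Put $\mu_k=v(Z|U^k)$, so that $\nu_n=e-1+\mu_{n-1}$. Since $Z\in q+q^2\Z[\![q]\!]$, the valuation of a polynomial in $Z$ is the least valuation of its coefficients. Logarithmic differentiation of the modular equation gives
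\[
\sum_{j\ge1}(Z^j|U)\,w^j=\frac Q{1-P},\qquad Q=\frac wp\,\frac{\partial P}{\partial w}.
\]
For $\omega>0$, let a star denote the substitution $(Z,w)\mapsto(p^{-\omega}Z,p^\omega w)$, and put $z_j=(p^\omega Z)^j$. The coefficient of $z_i$ in $z_j|U$ is then the coefficient of $Z^iw^j$ in $Q^*/(1-P^*)$.

\smallskip
\emph{The prime $2$.} Write $P=2\beta Zw+2^eZ^2w+Zw^2$ and take $\omega=(e-1)/2$. Then
\[
Q^*=\beta Zw+2^\omega(Z^2w+Zw^2),\qquad P^*=2\beta Zw+2^{\omega+1}Z^2w+2^\omega Zw^2.
\]
For the groups $2$ and $6{+}3$ we have $v(\beta)<\omega$. So $U/\beta$ is integral and fixes $z_1$ modulo the maximal ideal. Thus $\mu_k=kv(\beta)$, which is $3k$ and $k$ respectively.

For the other three groups $v(\beta)>\omega$. So $U/2^\omega$ is integral and exchanges $z_1$ and $z_2$ modulo $\pi$. This gives $\mu_k=k\omega$ for even $k$. For odd $k$, the coefficient of $Z^2$ in $Z|U^k$ has valuation $(k+1)\omega$, higher powers have larger valuation, and the coefficient of $Z$ has valuation greater than $k\omega$. For $22{+}11$ we have $\omega=1/2$, and hence $\mu_k=\lceil k/2\rceil$.

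For $10{+}5$ and $6|3$ we have $\omega=3/2$, and we need one more digit. Modulo $\pi^2$, the operator $U/\pi^3$ acts by $z_1\mapsto z_2+\beta\pi^{-3}z_1$ and $z_2\mapsto z_1$. Here $\beta\pi^{-3}$ is $\pi$ for $10{+}5$ and $0$ for $6|3$. For odd $k$, its $k$-th power sends $z_1$ to $z_2+\frac{k+1}2\beta\pi^{-3}z_1$. Thus $\mu_k=(3k+1)/2$ if $\G=10{+}5$ and $k\equiv1\pmod4$. In the other cases with $k$ odd, $\mu_k=(3k+3)/2$.

\smallskip
\emph{The prime $3$.} For the group $3$, take $\omega=3$. Then $Q^*\equiv90Zw\pmod{81}$ and $P^*\equiv0\pmod{27}$, so $\mu_k=2k$.

For $6{+}2$, take $\omega=2$. Then $P^*\equiv0\pmod{27}$ and
\[
Q^*/9=(2Z+4Z^2+3Z^3)w+(8Z+6Z^2)w^2+9Zw^3.
\]
Hence $9^{-k}Z|U^k\equiv x_kZ+9y_kZ^2\pmod{81}$ for integers $x_k$, $y_k$ with $(x_0,y_0)=(1,0)$ and
\[
x_{k+1}\equiv2x_k+8y_k,\qquad y_{k+1}\equiv4x_k+6y_k\pmod9.
\]
The pair $(x_k,y_k)$ has period $9$ modulo $9$, and $x_0,\dots,x_8\equiv1,2,0,4,5,3,7,8,6$. The recursion is invertible modulo $3$, so $y_k$ is a unit whenever $3\mid x_k$. Therefore
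\[
\mu_k=2k+[3\mid k-2]+[9\mid k-2].
\]

For $24|4{+}2$, take $\omega=1/4$. Then
\[
Q^*=\pi(Z^3w+Zw^3)+2Z^2w^2,\qquad P^*=\pi^3Z^3w+3Z^2w^2+\pi Zw^3.
\]
Every monomial has even total degree, so $U$ preserves the span of the odd powers of $Z$. The part of $Q^*/(1-P^*)$ that is odd in $w$ is $\pi(Z^3w+Zw^3+2Z^3w^5)$ modulo $\pi^2$. So $U/\pi$ is integral on this span and exchanges $z_1$ and $z_3$ modulo $\pi$. As for $22{+}11$, this gives $\mu_k=\lceil k/2\rceil$.

In each case, $e-1+\mu_{n-1}$ is the entry of Table~\ref{tbl:main}.
\end{proof}

Lemma~\ref{lem:red} and Propositions~\ref{prop:one}--\ref{prop:small} prove Theorem~\ref{thm:main}.

\section{Moonshine modules}\label{sec:moon}

Let $V$ be a moonshine module for a finite group $K$, in the sense of \cite[Section 5]{CMT}, with graded traces $\mt_g$. Let $\mathcal M_\chi$ be the generating function for the multiplicities in $V$ of an irreducible character $\chi$. Theorem~\ref{thm:main} determines the common divisibility of these multiplicities up to a bounded error.

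\begin{Corollary}
Suppose that every $\mt_g$ occurs in \cite[Table 4.1]{CMT} for the prime $p$. Let $\rho_n=\min_gv(\mt_g|U^n)$, which is given by Table~\ref{tbl:main}. Then for every $n\ge1$,
\[
\rho_n-v(|K|)\le\min_\chi v(\mathcal M_\chi|U^n)\le\rho_n.
\]
\end{Corollary}

\begin{proof}
We have $\mathcal M_\chi=|K|^{-1}\sum_g\overline{\chi(g)}\,\mt_g$ and $\mt_g=\sum_\chi\chi(g)\mathcal M_\chi$, and character values are algebraic integers.
\end{proof}

\begin{Example}
In \cite[Section 5.2]{CMT}, a $5$-adic moonshine module for $A_5$ is constructed whose traces on elements of order $1,2,3,5$ are $J$, $\mt_{2+}$, $\mt_{3|3}$, $\mt_5$. By Theorem~\ref{thm:main}, the elements of order $1$, $2$ and $5$ contribute a multiple of $5^n$ to $\mathcal M_\chi|U_5^n$. The elements of order $3$ contribute $\pm\frac13\mt_{3|3}|U_5^n$ if $\chi$ has degree $1$, $4$ or $5$, and nothing if $\chi$ has degree $3$. Thus $v(\mathcal M_\chi|U_5^n)$ equals $\fl{n/2}$ for the first three characters, and is at least $n$ for the two of degree $3$.
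\end{Example}

\end{document}
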